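\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\trc}{\mathop{\mathrm{tr}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}

\begin{document}

\title[Loop series on graphs of large girth]{Loop series for a general graphical model of large girth: sub-linear free energy corrections with one or many fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The total loop correction to the Bethe-Peierls free energy is bounded for
models with finitely many states, bounded energies and bounded degrees on an
arbitrary factor graph of girth $\ell$. If the belief-propagation equation has
a single fixed point for every choice of the external fields, the correction
per variable is $O(\ln\ln\ell/\ln\ell)$. No decay of correlations, spectral gap
or randomness is assumed. This proves a form of a conjecture of Xiao and Zhou.
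For pair interactions of strength up to a constant times $d^{-1/2}$, where $d$
is the maximal degree, the number of fixed points is irrelevant: at the fixed
point of lowest free energy the correction per variable is exponentially small
in $\ell$. For Ising spins this holds whenever
$\tanh|J_{ij}|\leq 1/(1+2\sqrt d)$, with arbitrary signs and fields and with no
condition on the spectrum of the coupling matrix. The order $d^{-1/2}$ cannot
be improved. Both results come from a resummation of the loop series by the
heat equation in the space of fields.
\end{abstract}

\maketitle

\section{Introduction}

The loop series writes the partition function of a graphical model as
$Z=Z_{BP}(1+\sum_g L_g)$. Here $Z_{BP}$ is the Bethe-Peierls (BP) value at a
fixed point of the belief-propagation equation, and $g$ runs over the subgraphs
without dangling edges. The series was found by Chertkov and Chernyak
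\cite{CC} for binary variables. Xiao and Zhou \cite{XZ} extended it to general
variables and to the grand partition function, and Mori \cite{Mori} gave
another general form. These identities do not say how large the correction is.
Xiao and Zhou conjectured that the correction to the free energy is sub-linear
in the system size $N$ if there is one fixed point, and linear if there are
several. They also asked how the fixed points are related to $Z$ in the latter
case. The conjecture needs qualification. A union of disjoint triangles has one
fixed point and a linear correction, so short loops must be rare. A ferromagnet
on a locally tree-like graph can have several fixed points and a sub-linear
correction \cite{DM}.

Known proofs that the correction is small use information of other kinds. Some
assume uniqueness of the Gibbs measure on the covering tree \cite{TJ,DMS}, or a
sufficiently fast exponential decay of the terms $L_g$ \cite{MZ,MSTA}. Others
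use the special structure of ferromagnets \cite{DM}, bipartite two-spin systems
\cite{SS} or permanents \cite{DJ}, or they average over random graphs
\cite{BC}. For Ising couplings $\pm J$ at degree $d$, uniqueness on the tree for
all fields requires $(d-1)\tanh J\leq 1$. Montanari and Ren \cite{MR} recently
went well beyond this range. They proved that the Ising free energy density
depends only on the local structure of the graph, tree-like or not, if the
spectrum of the coupling matrix lies in an interval of length less than one. On
regular graphs of large girth this reaches $J<1/(4\sqrt{d-1})$, provided that
the spectrum is as narrow as that of the tree. Uniqueness of the fixed point
and convexity of the BP functional have been much studied in their own right
\cite{Heskes,WF,LKP}, but to our knowledge neither was known to imply a
sub-linear correction. Watanabe \cite{Wat} has obtained exact algebraic
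relations between $Z$ and the complex fixed points, which is a different
question from that of size.

Our first result concerns a general model with finitely many states, bounded
energies and bounded degrees, on any graph of girth $\ell$. If the fixed point
is unique for every choice of the external fields, the correction is at most of
order $N\ln\ln\ell/\ln\ell$. The hypothesis refers only to the
belief-propagation equation of the given finite graph. It contains no margin of
stability, and the iteration need not converge. Hence an extensive correction
on a graph of large girth always forces multiple fixed points in some field.

The second result concerns pair interactions and allows any number of fixed
points. For couplings up to order $d^{-1/2}$, the lowest BP free energy equals
the true free energy up to $O(Ne^{-c\ell})$. For Ising spins the range is
$\tanh J\leq 1/(1+2\sqrt d)$. On graphs of large girth and couplings $\pm J$,
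this removes the spectral condition of \cite{MR} and enlarges the range of $J$
by a factor that tends to two for large $d$. A version holds for any number of
states.

Several of the tools are borrowed. Diffusion in the space of fields is Eldan's
stochastic localization \cite{Eldan}, which was combined with the Hessian of
the TAP free energy in \cite{DLSS}. A discrete relative is the clamping
argument of \cite{WJ}. Linear response was used to estimate loop corrections in
\cite{MRi}, and the form of the BP Hessian is due to Watanabe and Fukumizu
\cite{WF}. Outlying eigenvalues are split off as in \cite{KLR}, and the average
over cut-offs in Sec.~\ref{sec:single} is modelled on the recurrence criterion
of Nash-Williams \cite{NW}. The main new step is a self-consistent random
pinning, which turns uniqueness of the fixed point into a bound on the
response.

Section~\ref{sec:model} defines the model and its BP functional. The loop
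series is resummed in Sec.~\ref{sec:resum}. We treat a single fixed point in
Sec.~\ref{sec:single} and multiple fixed points in Sec.~\ref{sec:multi}.
Section~\ref{sec:conclude} extends the results to graphs with few short loops
and lists what remains open. The appendix contains examples.

\section{General statistical models and their Bethe-Peierls functional}
\label{sec:model}

Take a factor graph with $N$ variable nodes $i$, each with a state
$x_i\in\{1,\ldots,Q\}$, and factor nodes $a$ with weights
$\psi_a=e^{-\beta E_a(x_{\partial a})}$. All nodes have degree at most
$d\geq2$, and $|\beta E_a|\leq E_0$. The partition function is
\begin{equation}
Z(h)=\sum_x e^{h\cdot e_x}\prod_a\psi_a(x_{\partial a}),
\qquad h\in\mathbb{R}^{NQ},
\end{equation}
where $e_x$ is the zero-one vector with $h\cdot e_x=\sum_i h_i(x_i)$. The fields
$h$ are arbitrary. The edge-variable model of \cite{XZ} is the case in which all
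variable nodes have degree two, with $e^{h_i}$ as the {\em a priori}
distributions.

We assume that every cycle contains at least $\ell\geq3$ factor nodes. The
letters $C$ and $c$ denote positive constants that depend only on $Q,d,E_0$ and
may change from line to line. The correction is always $O(N)$, by
(\ref{eq:strong}) below, so we may take $\ell$ large. Put
$R=\lfloor\ell/2\rfloor-3$. Distances count factor nodes, and the {\em ball} of
$i$ consists of the variables within distance $R$ of $i$. The neighbourhood of
radius $R+2$ is a tree. We write $\|\cdot\|$ for the operator norm and
$\preceq$ for the order of symmetric matrices.

Let $m=\{m_i\}$ be a set of probability vectors, with entropies $S(m_i)$. We use
the BP functional with the factor beliefs eliminated \cite{WT},
\begin{equation}
\fl\qquad
\Phi(m)=\sum_i S(m_i)+\sum_a\phi_a(m),\qquad
\phi_a=\max_{b_a}\sum_{x_{\partial a}}b_a
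\ln\frac{\psi_a\prod_{i\in\partial a}m_i(x_i)}{b_a},
\end{equation}
where $b_a$ runs over the distributions with marginals $m_i$. The maximizer is
$b_a=r_a\prod_i m_i$, with
\begin{equation}
\label{eq:bp}
\fl\qquad
r_a=\frac{\psi_a}{\prod_{i\in\partial a}q_{a\to i}(x_i)},\qquad
\sum_{x_{\partial a\backslash i}}r_a\prod_{j\in\partial a\backslash i}m_j(x_j)=1
\quad\mbox{for all } i\in\partial a,\ x_i .
\end{equation}
The function $\Phi(m)+h\cdot m$ is stationary when
$m_i\propto e^{h_i}\prod_a q_{a\to i}$. Then (\ref{eq:bp}) is the
belief-propagation equation, and the stationary value is $\ln Z_{BP}$
\cite{YFW}.

We need estimates that stay uniform when some $m_i(x)$ tend to zero. By
(\ref{eq:bp}), each $q_{a\to i}$ varies by a factor of at most $e^{2E_0}$. Since
$r_a$ has mean one, $\gamma\leq r_a\leq1/\gamma$ with $\gamma=e^{-2E_0(d+1)}$.
Suppose that a variation $u_i$ of $\ln q_{a\to i}$ leaves (\ref{eq:bp})
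unchanged to first order. Multiplying by $m_iu_i$ and summing shows that
$(\sum_iu_i)^2$ has zero mean under $b_a$. So each $u_i$ is constant on the
support of $m_i$, and the constants add up to zero. The equations for the
remaining states show that $u_i$ takes the same value there. Thus the only such
variations are the rescalings that leave $r_a$ unchanged, even when $m$ is on
the boundary. Take $\ln q$ orthogonal to these rescalings. The solutions
$(\psi_a,m,\ln q)$ then form a compact set, near which the linearized equation
has a smooth left inverse. By implicit differentiation, the derivatives of
$\ln q$ in $m$ of each fixed order are uniformly bounded. The same follows for
$r_a$ and for $\phi_a=-\sum_i m_i\cdot\ln q_{a\to i}$.

The entropy has infinite slope at the boundary, so the maximum
\begin{equation}
f(h)=\max_m\,[\Phi(m)+h\cdot m]
\end{equation}
is attained at a fixed point, namely one of lowest BP free energy $-f/\beta$.
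The quantity to be bounded is the total loop correction at this fixed point,
\begin{equation}
\LL(h)=\ln\Bigl(1+\sum_gL_g\Bigr)=\ln Z(h)-f(h).
\end{equation}

We next compute the Hessian. Let $\sigma_i$ be the unit vector with entries
$\sqrt{m_i(x)}$, and let $\sigma$ be the diagonal matrix of all these entries.
Let $\Pi$ project onto the vectors $v=\{v_i\}$ with $v_i\perp\sigma_i$ for all
$i$. A variation of $m$ has the form $\dot m=\sigma v$ with $v=\Pi v$. Write the
pair marginals of $b_a$ as $m_im_jr_{ij}$. Let $\Gamma_a$ be the block matrix
indexed by $\partial a$, with identity blocks on the diagonal and
\begin{equation}
\Gamma_{ij}(x,y)=\sigma_i(x)\,[r_{ij}(x,y)-1]\,\sigma_j(y),\qquad i\neq j .
\end{equation}
Equation (\ref{eq:bp}) gives $\Gamma_{ij}\sigma_j=0$, and it gives
$\Gamma_{ij}=0$ if $m_i$ is a point mass. On the range of $\Pi$, the form
$v_a^T\Gamma_av_a$ is the variance of $\sum_i v_i(x_i)/\sigma_i(x_i)$ under
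$b_a$, where $v_a=\{v_i\}_{i\in\partial a}$. Hence
$\gamma I\preceq\Gamma_a\preceq dI$.

The function $-\phi_a-\sum_{i\in\partial a}S(m_i)$ is the Legendre transform of
the log partition function of the single factor $a$. Its Hessian is therefore
the inverse covariance $v_a^T\Gamma_a^{-1}v_a$. So the second derivative of
$-\Phi$ along $\dot m$ is
\begin{equation}
\label{eq:H}
v^THv=|v|^2+\sum_a v_a^T(\Gamma_a^{-1}-I)v_a .
\end{equation}
We use (\ref{eq:H}) to define $H=H(m)$ on all of $\mathbb{R}^{NQ}$. This matrix
couples only neighbours, has norm at most $C$, and is the identity on the
directions $\sigma_i$.

Suppose that $v$ is supported in the ball of $i$, and root the surrounding tree
at $i$. If $j$ is the parent of $a$, then $v_a^T\Gamma_a^{-1}v_a\geq|v_j|^2$,
because the diagonal block of $\Gamma_a$ is $I$. Each variable other than $i$ is
the child of exactly one factor. Summation gives
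\begin{equation}
\label{eq:tree}
v^THv\geq|v_i|^2\qquad\mbox{for $v$ supported in the ball of $i$.}
\end{equation}

\section{Resummation of the loop series}
\label{sec:resum}

Let $\nabla^2$ be the Laplacian in $h$. Since $|e_x|^2=N$, the partition
function obeys $\nabla^2Z=NZ$. We shall bound $\LL$ by the amount by which $e^f$
violates this equation. For any continuous function $\Psi(m)$, put
\begin{equation}
\fl\qquad
f_\Psi(h)=\max_m[\Psi(m)+h\cdot m],\qquad
Z_\Psi(h)=\sum_xe^{\Psi(e_x)+h\cdot e_x}.
\end{equation}
Thus $f_\Phi=f$ and $Z_\Phi=Z$. Let $B_T$ be Brownian motion in
$\mathbb{R}^{NQ}$, and define
\begin{equation}
Y_\Psi(T)=e^{-NT/2}\,\Ex\,e^{f_\Psi(h+B_T)} .
\end{equation}

To bound $Y_\Psi$ from below, choose $m=e_x$ with $x_i$ the position of the
largest component of $B_T$ at site $i$. The weight $e^{B_T\cdot e_x-NT/2}$
shifts $B_T$ by $Te_x$. After this shift, the largest component at a site fails
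to be at $x_i$ with probability at most $Qe^{-T/4}$. If $Qe^{-T/4}\leq1/2$, it
follows that
\begin{equation}
\label{eq:Ylow}
Y_\Psi(T)\geq Z_\Psi(h)\,(1-Qe^{-T/4})^N .
\end{equation}

For an upper bound, let $\pi_i\propto e^{h_i}$ be normalized, let $\hat x_i$ be
its most likely state, and put $n(h)=\sum_i[1-\pi_i(\hat x_i)]$. The $\phi_a$
are Lipschitz, so
$|\sum_a[\phi_a(m)-\ln\psi_a(\hat x)]|\leq C\sum_i[1-m_i(\hat x_i)]$. This
includes the case $m=e_x$. Hence both $\ln Z$ and $f$ lie between the two
numbers
\[
\sum_a\ln\psi_a(\hat x)+\sum_i\ln\sum_xe^{h_i(x)\pm C{\bf 1}[x\neq\hat x_i]},
\]
and therefore
\begin{equation}
\label{eq:strong}
|\LL(h)|\leq Cn(h).
\end{equation}
Let $\mu$ be the Gibbs distribution at field $h$. Let $\epsilon_i(x_i)$ be the
mean of the $i$th term of $n(h+Te_x+B_T)$. The same shift now gives
\[
Y_\Phi(T)\leq Z(h)\sum_x\mu(x)\prod_i[1+C\epsilon_i(x_i)].
\]
The sum $\sum_x\pi_i(x)\epsilon_i(x)$ is the least possible error probability in
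guessing a state with prior $\pi_i$ from the $i$th block of $Te_x+B_T$. It is
thus at most $Qe^{-T/4}$. Conditional on any other variables, the law of $x_i$
under $\mu$ is at most $e^{2dE_0}\pi_i$. Summing over the variables one at a
time, we get
\begin{equation}
\label{eq:Yup}
Y_\Phi(T)\leq Z(h)\exp(CNe^{-T/4}).
\end{equation}

By the heat equation,
$Y_\Psi'(T)=\frac12e^{-NT/2}\Ex[(\nabla^2-N)e^{f_\Psi}](h+B_T)$, with the
Laplacian taken in the sense of distributions. Choose $T=4\ln(1/\delta)$, where
$\delta\leq1/(2Q)$. Then (\ref{eq:Ylow}) and (\ref{eq:Yup}) give two criteria,
whose premises are required for all $h$:
\begin{eqnarray}
\fl\qquad
\nabla^2e^{f_\Psi}\leq(1+\delta)Ne^{f_\Psi}
&\quad\Longrightarrow\quad&
\ln Z_\Psi\leq f_\Psi+CN\delta\ln(1/\delta),\label{eq:critA}\\
\fl\qquad
\nabla^2e^{f}\geq(1-\delta)Ne^{f}
&\quad\Longrightarrow\quad&
\LL\geq-CN\delta\ln(1/\delta).\label{eq:critB}
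\end{eqnarray}

Suppose that the maximum defining $f_\Psi$ is interior. Suppose also that the
matrix $K$ which represents the Hessian of $-\Psi$, in the way that $H$ does for
$-\Phi$, is positive definite for all $m$. Then $f_\Psi$ has gradient $m$ and
Hessian $\sigma\Pi K^{-1}\Pi\sigma$. The diagonal entries of
$\sigma(I-\Pi)\sigma$ are $m_i(x)^2$, so
\begin{equation}
\label{eq:lap}
\nabla^2e^{f_\Psi}=e^{f_\Psi}\sum_{i,x}m_i(x)\,(K^{-1})_{ix,ix}.
\end{equation}
In particular, if $H$ is positive definite for all $m$, boundary included, then
$Y_\Phi(\infty)=Z$ gives the exact resummation
\begin{equation}
\label{eq:exact}
\sum_gL_g=\frac12\int_0^\infty{\rm d}T\,e^{-NT/2-f(h)}\,
\Ex\bigl[(\mathcal{R}e^f)(h+B_T)\bigr],
\end{equation}
with $\mathcal{R}=\sum_{i,x}m_i(x)[(H^{-1})_{ix,ix}-1]$. The whole series is
thereby expressed through the response that returns to a variable around the
loops of the graph.

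The lower criterion needs no definiteness. Let $m$ be a maximizer at $h$, fix
$(i,x)$, and let $z$ be a vector with $z_{ix}=1$. When $h_i(x)$ is increased by
$s$, use the trial point $m+s\,\sigma_i(x)\,\sigma\Pi z$. It shows that $f$
increases by at least
\[
s\,m_i(x)+\frac{s^2}{2}m_i(x)\bigl[2(\Pi z)_{ix}-z^T\Pi H\Pi z\bigr]+o(s^2).
\]
The remaining part $z'=z-\Pi z$ satisfies $2z'_{ix}-|z'|^2\leq m_i(x)$. Hence
the symmetric second difference quotient of $e^f$ in the direction $(i,x)$ has
lower limit at least $e^fm_i(x)(2-z^THz)$. These quotients are non-negative
because $e^f$ is convex. By Fatou's lemma, a pointwise lower bound on their sum
is a lower bound on the distribution $\nabla^2e^f$.

Call an $NQ\times NQ$ matrix $P$ {\em local} if its diagonal entries are one and
its column $(i,x)$ is supported in the ball of $i$. Use these columns as the
vectors $z$. Each has $z^THz\geq1$ by (\ref{eq:tree}), so
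$\sum_{i,x}m_i(x)(2-z^THz)\geq N-(\trc P^THP-NQ)$. We conclude that the premise
of (\ref{eq:critB}) holds if, for every interior $m$, there is a local $P$ with
\begin{equation}
\label{eq:trial}
\trc P^TH(m)P\leq NQ+\delta N .
\end{equation}

Local matrices are obtained by linear message passing. Let
$\xi_i\in\mathbb{R}^Q$ be independent standard Gaussian vectors. Put
$u^{(0)}_{i\to a}=\xi_i$ and, for $n\geq1$,
\begin{equation}
\label{eq:lin}
u^{(n)}_{a\to i}=\sum_{j\in\partial a\backslash i}\Gamma_{ij}u^{(n-1)}_{j\to a},
\qquad
u^{(n)}_{i\to a}=\sum_{a'\in\partial i\backslash a}u^{(n)}_{a'\to i}.
\end{equation}
Let $U$ be the sum of the $u^{(n)}$ over $n\leq R$, and $U^-$ the sum over
$n\leq R-1$. Define $v_i=\xi_i+\sum_{a\in\partial i}U_{a\to i}$. Then $v=P\xi$
with $P$ local, so $\Ex\,v\cdot\xi=NQ$ and $\Ex\,v^THv=\trc P^THP$. Collect the
messages entering $a$ into vectors $U_a^-$ and $u_a^{(R)}$. From (\ref{eq:lin})
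and then (\ref{eq:H}) we find
\begin{equation}
\label{eq:Hv}
\fl\qquad
v_a=\Gamma_aU_a^-+u_a^{(R)},\qquad Hv=\xi+\zeta,\qquad
\zeta_i=\sum_{a\in\partial i}\bigl[(\Gamma_a^{-1}-I)u_a^{(R)}\bigr]_i .
\end{equation}

\section{Loop correction for a model with a single fixed point}
\label{sec:single}

Assume that the belief-propagation equation has only one fixed point for each
$h$. Every interior $m$ is stationary for a suitable $h$, so it must be the
global maximizer for that $h$. By continuity,
\begin{equation}
\label{eq:psd}
H(m)\succeq0\qquad\mbox{for all $m$.}
\end{equation}
This concavity of $\Phi$ is the only consequence of uniqueness that we use.

We begin with the upper bound. Take $\Psi=\Phi+\nu\sum_iS(m_i)$ with
$0<\nu\leq1$. Then $Z_\Psi=Z$ and $f_\Psi\leq f+\nu N\ln Q$. The matrix
$K=H+\nu\Pi$ has its spectrum in $[\nu,C]$, and so does its principal submatrix
$K_i$ on the ball of $i$. By (\ref{eq:tree}),
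\begin{equation}
\label{eq:dirichlet}
(K_i^{-1})_{ix,ix}=\max_v\,(2v_{ix}-v^TK_iv)\leq1 .
\end{equation}
Chebyshev approximation gives a polynomial of degree $R$ that differs from
$1/\lambda$ by at most $2\nu^{-1}e^{-c\sqrt\nu R}$ for $\lambda\in[\nu,C]$. Its
values at $K$ and at $K_i$ have the same $(ix,ix)$ entry. Hence
$(K^{-1})_{ix,ix}\leq1+4\nu^{-1}e^{-c\sqrt\nu R}$. For $\nu=(C\ln\ell/\ell)^2$
this is at most $1+\ell^{-2}$, and (\ref{eq:lap}) and (\ref{eq:critA}) give
\begin{equation}
\label{eq:upper}
\LL\leq CN(\ln\ell/\ell)^2 .
\end{equation}

The lower bound is harder, because the messages (\ref{eq:lin}) may grow with
$n$. We stop the growth by pinning some variables, and then use (\ref{eq:psd})
to show that few pins are needed.

\medskip\noindent{\em Self-consistent pinning.}
Fix an interior $m$. Let $\sigma_i(t_i)$ move at constant speed along a great
circle, from $(1,0,\ldots,0)$ at $t_i=0$ to $\sigma_i$ at $t_i=1$. This defines
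$\Gamma_a(t)$ and $H(t)\succeq0$ for $t\in[0,1]^N$, with $H({\bf 1})=H(m)$. The
first two derivatives of $\Gamma_a(t)$ are bounded by $C$, and $\Gamma_{ij}=0$
if $t_i=0$.

Let $\eta=\gamma/(16d^4)$. Draw the $t_i$ independently of each other and of
$\xi$, with laws
\begin{equation}
(1-p_i)\,\delta_1+p_i(1-\eta)\,\delta_0+p_i\eta\,{\rm Uniform}[0,1],
\end{equation}
and run (\ref{eq:lin}) with the matrices $\Gamma(t)$. Conditioning on $t_i$ will
mean fixing its value and averaging over everything else. Denote by $V_i$,
$V_{i\to a}$, $V^-_{i\to a}$ and $V_{a\to i}$ the covariances of $v_i$,
$U_{i\to a}$, $U^-_{i\to a}$ and $U_{a\to i}$ given $t_i$. Given $t_i$, the
branches at $i$ are independent. Thus
\begin{equation}
\label{eq:cov}
\fl\qquad
V_i=I+\sum_{a\in\partial i}V_{a\to i},\qquad
V_{a\to i}(t_i)=\Ex\Bigl[\sum_{j\in\partial a\backslash i}
\Gamma_{ij}V^-_{j\to a}(t_j)\Gamma_{ji}\Bigm|t_i\Bigr],
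\end{equation}
and $V^-_{i\to a}\preceq V_{i\to a}=V_i-V_{a\to i}$. The overlap between the
branches is measured by
\begin{equation}
\fl\qquad
\Theta_i=|v_i|^2-|\xi_i|^2-\sum_{a\in\partial i}|U_{a\to i}|^2,\qquad
\tau_i(t_i)=\Ex[\Theta_i^2\,|\,t_i].
\end{equation}
Note that $\Theta_i=0$ if $t_i=0$. Expanding the square gives
\begin{equation}
\label{eq:tau}
\fl\qquad
\tau_i=4\sum_a\trc V_{a\to i}+2\sum_{a\neq a'}\trc(V_{a\to i}V_{a'\to i})
\geq\sum_a\trc(V_{i\to a}V_{a\to i}).
\end{equation}

Fix a scale $\Lambda$ with $1\leq\Lambda\leq\sqrt R$. The map
$p_i\mapsto\min\{1,\max\{0,\tau_i(1)/\Lambda^2-1\}\}$ is continuous on
$[0,1]^N$. By Brouwer's theorem it has a fixed point, which we take as $p$. Then
\begin{equation}
\label{eq:brouwer}
\fl\qquad
p_i>0\ \Longrightarrow\ \tau_i(1)>\Lambda^2,\qquad
p_i<1\ \Longrightarrow\ \tau_i(1)<2\Lambda^2 .
\end{equation}

\medskip\noindent{\em Second moments.}
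Call a value of $t_i$ {\em good} if it is an atom of mass at least $\eta$. Then
$t_i$ is good with probability at least $1-2\eta$, and
$\tau_i\leq2\Lambda^2$ at good values. Let $M\geq1$ be the maximum of
$\|V_i(t_i)\|$ over all $i$ and all good values. Let $M'$ be the maximum over
all $i$ and all values. Since $\|\Gamma_{ij}\|\leq1$, (\ref{eq:cov}) gives
$M'\leq1+d^2(M+2\eta M')$. Hence $M'\leq4d^2M$.

The norm of a symmetric block matrix is at most the largest norm of a diagonal
block plus the Frobenius norm of the off-diagonal part. Apply this to the matrix
with blocks $V_{a\to i}^{1/2}V_{a'\to i}^{1/2}$, which has the same norm as
$\sum_aV_{a\to i}$. By (\ref{eq:tau}),
\begin{equation}
\label{eq:varstep}
\|V_i\|\leq1+\max_a\|V_{a\to i}\|+\sqrt{\tau_i}.
\end{equation}
Now fix $a\in\partial i$. Let $\Gamma'$ be $\Gamma_a$ without row and column
$i$, and let $\Gamma_{i\bullet}$ be the off-diagonal part of row $i$. The Schur
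complement $I-\Gamma_{i\bullet}\Gamma'^{-1}\Gamma_{i\bullet}^T$ is at least
$\gamma I$. So $\|\Gamma_{i\bullet}D\|^2\leq(1-\gamma)\|D^T\Gamma'D\|$ for every
$D$, and in particular $\|\Gamma_{ij}\|^2\leq1-\gamma$. Taking $D$ block diagonal
with blocks $(V^-_{j\to a})^{1/2}$ gives
\begin{equation}
\label{eq:facstep}
\Bigl\|\sum_{j}\Gamma_{ij}V^-_{j\to a}\Gamma_{ji}\Bigr\|
\leq(1-\gamma)\max_j\|V_j\|+\sqrt{W}.
\end{equation}
Here $W=\sum_{j\neq k}\trc(V^-_{j\to a}\Gamma_{jk}V^-_{k\to a}\Gamma_{kj})$, and
$j,k$ run over $\partial a\backslash i$.

Let $\mathcal G$ be the event that all these $t_j$ are good. For fixed $j$, the
sum over $k$ in $W$ has mean at most $\tau_j(t_j)$ given $t_j$, by
(\ref{eq:cov}) and (\ref{eq:tau}). Hence
$\Ex[W{\bf 1}_{\mathcal G}]\leq2d\Lambda^2$. Conditioning on a good value of
$t_i$ increases this bound by a factor of at most $1/\eta$. The complement of
$\mathcal G$ has probability at most $2d\eta$, and there the left side of
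(\ref{eq:facstep}) is at most $dM'$. Combining these facts with
(\ref{eq:varstep}), we get
\[
M\leq1+\sqrt2\,\Lambda+(1-\gamma)M+\sqrt{2d/\eta}\,\Lambda+2d^2\eta M' .
\]
The last term is at most $\gamma M/2$. Therefore
\begin{equation}
\label{eq:M}
M'\leq C\Lambda .
\end{equation}
By (\ref{eq:Hv}), it follows that $\Ex[|v_a|^2\,|\,t_i]\leq C\Lambda$ for
$a\in\partial i$.

\medskip\noindent{\em Truncation error.}
Let $V^{(n)}$ be the family of conditional covariances of the
$u^{(n)}_{i\to a}$. For $n\leq R$ we have $V^{(n)}=\mathcal T^nI$, where
$\mathcal T$ is the linear, order-preserving map read off from (\ref{eq:cov}).
Put $V^{\geq n}=\sum_{k=n}^RV^{(k)}$. Since $V^{\geq0}\preceq M'I$, we have
$V^{\geq n}\preceq\mathcal T^nV^{\geq0}\preceq M'V^{(n)}$. Thus
$V^{\geq n+1}\preceq(1-1/M')V^{\geq n}$. As $M'\leq C\sqrt R$, this gives
\begin{equation}
\label{eq:tail}
\fl\qquad
\Ex|u_a^{(R)}|^2\leq CM'e^{-R/M'}\leq C/R,\qquad\Ex|\zeta|^2\leq CN/R .
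\end{equation}
In particular $\Ex\,v^TH(t)v=NQ+\Ex\,v\cdot\zeta\leq CN$.

\medskip\noindent{\em Fourth moments.}
There is a constant $C_1\geq3$ such that, for every $w\in\mathbb{R}^Q$ and every
truncation depth up to $R$,
\begin{equation}
\label{eq:four}
\Ex[(w\cdot U_{i\to a})^4\,|\,t_i]\leq
C_1\Lambda|w|^2\,\Ex[(w\cdot U_{i\to a})^2\,|\,t_i].
\end{equation}
This is clear at depth zero. For the induction step, condition also on the $t_j$
at the neighbours of $i$. Then $w\cdot U_{i\to a}$ is the sum of the Gaussian
$w\cdot\xi_i$ and of independent centred terms
$(\Gamma_{ji}w)\cdot U_{j\to a'}$ of smaller depth. Its variance $s^2$ is at
most $C\Lambda|w|^2$, by (\ref{eq:M}). Its fourth moment is at most $3s^4$ plus
the fourth moments of those terms, hence at most
$[3C+(1-\gamma)C_1]\Lambda|w|^2s^2$. Choose $C_1\geq3C/\gamma$ and average over
the $t_j$. This proves (\ref{eq:four}).

\medskip\noindent{\em The number of pins.}
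Call $i$ {\em free} if $0<t_i<1$, an event of probability $\eta p_i$. We shall
lower $v^TH(t)v$ by moving the free $t_i$ while keeping $v$ fixed. The
derivative with respect to $t_i$ is
\begin{equation}
X_i=-\sum_{a\in\partial i}y_a^T\frac{\partial\Gamma_a}{\partial t_i}y_a,
\qquad y_a=\Gamma_a^{-1}v_a .
\end{equation}
Replace the component $i$ of $y_a$ by $U_{i\to a}$ and each other component $j$
by $U^-_{j\to a}$, and call the result $\tilde X_i$. By (\ref{eq:Hv}), this
changes $y_a$ by at most $C|u_a^{(R)}|$. So (\ref{eq:M}) and (\ref{eq:tail})
give $\sum_i\Ex|X_i-\tilde X_i|\leq CN$. The vectors $U^-_{j\to a}$ do not
depend on $t_i$, and therefore
\begin{equation}
\label{eq:X}
-\tilde X_i=\frac{\partial\Theta_i}{\partial t_i}
+\sum_{a\in\partial i}\ \sum_{j\neq k\in\partial a\backslash i}
(U^-_{j\to a})^T\frac{\partial\Gamma_{jk}}{\partial t_i}U^-_{k\to a}.
\end{equation}

The right side is a sum of bilinear forms, with bounded coefficients, in pairs
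of distinct vectors from among $\xi_i$ and the $U^-_{j\to a}$. These vectors are
independent and centred, both unconditionally and given $t$. So
$\Ex[\tilde X_i|t]=0$, and forms in different pairs are orthogonal. The two
parts of (\ref{eq:X}) involve different pairs. If $p_i>0$, we obtain
\[
\Ex[\tilde X_i^2\,|\,i\mbox{ free}]\geq
\int_0^1{\rm d}t_i\,
\Ex\Bigl[\Bigl(\frac{\partial\Theta_i}{\partial t_i}\Bigr)^2\Bigm|t_i\Bigr]
\geq\tau_i(1)>\Lambda^2 .
\]
The middle step is the Cauchy-Schwarz inequality, with $\Theta_i=0$ at $t_i=0$.
By (\ref{eq:four}), $\Ex[\tilde X_i^4\,|\,i\mbox{ free}]\leq C\Lambda^4$.
H\"older's inequality then gives
$\Ex[|\tilde X_i|\,|\,i\mbox{ free}]\geq c\Lambda$.

Fix a step $s_0\leq1/2$. Move each free $t_i$ by $s_0$ towards the farther end
of $[0,1]$ if this displacement and $\tilde X_i$ have opposite signs. Leave all
other $t_i$ unchanged, and call the new point $t^*$. Since $\tilde X_i$ is
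centred given $t$, a free site has
$\Ex[(t_i^*-t_i)\tilde X_i\,|\,t]=-\frac12s_0\Ex[|\tilde X_i|\,|\,t]$. The Taylor
remainder is at most
$Cs_0^2\sum_{i\ {\rm free}}\sum_{a\in\partial i}|v_a|^2$. Now (\ref{eq:psd})
holds at $t^*$, even though $t^*$ depends on $v$. Hence
\[
0\leq\Ex\,v^TH(t^*)v\leq CN-(cs_0-Cs_0^2)\,\Lambda\,\eta\sum_ip_i .
\]
Taking for $s_0$ a small constant, we conclude that
\begin{equation}
\label{eq:pins}
\sum_ip_i\leq CN/\Lambda .
\end{equation}

\medskip\noindent{\em Average over scales.}
Carry out the construction for all the scales $\Lambda=1,4,16,\ldots$ up to
$\sqrt R$. Their number is $n_s\geq c\ln\ell$. Use the same $\xi$ for all scales
and independent samples of $t$. Let $v$ and $v'$ belong to scales
$\Lambda\leq\Lambda'$. By (\ref{eq:Hv}),
\[
\Ex\,v^TH({\bf 1})v'=NQ+\Ex\,v\cdot\zeta'+\Ex\,v^T[H({\bf 1})-H(t')]v' .
\]
The second term is at most $CN\sqrt{\Lambda/R}$. Only factors next to a site
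with $t'_i\neq1$ contribute to the third term, which is therefore at most
\[
C\sum_ip_i'\sum_{a\in\partial i}\Ex\bigl[|v_a||v'_a|\bigm|t_i'\neq1\bigr]
\leq C\frac{N}{\Lambda'}\sqrt{\Lambda\Lambda'} .
\]
Hence $\Ex\,v^TH({\bf 1})v'\leq NQ+CN\sqrt{\Lambda/\Lambda'}$. Let
$\bar v=\bar P\xi$ be the average over the scales. Summing the geometric series
gives $\Ex\trc\bar P^TH(m)\bar P\leq NQ+CN/n_s$. The matrix $\bar P$ is local, so
some realization of it satisfies (\ref{eq:trial}) with $\delta=C/\ln\ell$.
Together with (\ref{eq:critB}) and (\ref{eq:upper}), this proves the first
result.

\medskip\noindent{\bf Theorem 1.}
{\em If the belief-propagation equation has a single fixed point for every $h$,
or more generally if $\Phi$ is concave, then for every $h$}
\begin{equation}
\label{eq:main1}
-C\,\frac{\ln\ln\ell}{\ln\ell}\leq\frac1N\ln\Bigl(1+\sum_gL_g\Bigr)
\leq C\Bigl(\frac{\ln\ell}{\ell}\Bigr)^2 ,
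\end{equation}
{\em where $C$ depends only on $Q$, $d$ and $E_0$.}

\section{Loop correction for a model with multiple fixed points}
\label{sec:multi}

We now drop the assumption (\ref{eq:psd}) and consider pair interactions,
$\psi_a=\exp A_{ij}(x_i,x_j)$. Their strength $J>0$ is defined by requiring
$\|A_{ij}\|\leq2J$ for all the $Q\times Q$ matrices $A_{ij}$. For Ising spins
with $A_{ij}=J_{ij}x_ix_j$, this means $|J_{ij}|\leq J$. Constants may now depend
on $Q$, $d$ and $J$.

The norm bound gives
\begin{equation}
\label{eq:cross}
r_{ij}(x,y)\,r_{ij}(x',y')\leq e^{4J}\,r_{ij}(x,y')\,r_{ij}(x',y).
\end{equation}
Averaging this inequality and its reverse over $x',y'$ shows that
$|\ln r_{ij}|\leq4J$. It also follows that the ratio of two conditional laws of
$x_j$ given $x_i$ lies in some interval $[s,se^{4J}]$. Their total variation
distance is then at most $(1-s)(se^{4J}-1)/(se^{4J}-s)\leq\tanh J$. So
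conditional expectation in either direction contracts the oscillation of a
function by $\tanh J$. Applying this to an eigenvector of
$\Gamma_{ij}\Gamma_{ji}$ gives the classical bound $\|\Gamma_{ij}\|\leq\tanh J$.

The lower bound on $\LL$ needs no pinning here. The messages (\ref{eq:lin})
satisfy $\Ex|u^{(n)}_{i\to a}|^2\leq Q[(d-1)\tanh^2J]^n$. If the bracket is less
than one, then $\Ex|v|^2\leq CN$ and $\Ex|\zeta|^2\leq CNe^{-c\ell}$. So
(\ref{eq:trial}) holds with $\delta=Ce^{-c\ell}$, and
\begin{equation}
\label{eq:KS}
\LL\geq-CNe^{-c\ell}\qquad\mbox{if }(d-1)\tanh^2J<1 .
\end{equation}

For the upper bound we show that $\Phi$ fails to be concave only in a small
subspace that does not depend on $m$. We look for a constant $0<\alpha\leq1$ and
a symmetric matrix $\JJ$, both independent of $m$, such that
\begin{equation}
\label{eq:split}
\fl\qquad
v^THv\geq\alpha|v|^2+\lambda_0|\dot m|^2-\dot m^T\JJ\dot m
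\qquad\mbox{for } v=\Pi v,\ \dot m=\sigma v .
\end{equation}
The blocks of $\JJ$ are to sit on the edges and have norm at most $j_0$, and
$\lambda_0=2j_0\sqrt{d-1}$. Since $\Gamma_a^{-1}\succeq2I-\Gamma_a$, we have
\begin{equation}
\label{eq:first}
v^THv\geq|v|^2-2\sum_{(i,j)}\sum_{x,y}\dot m_i(x)\,r_{ij}(x,y)\,\dot m_j(y).
\end{equation}
Each $\dot m_i$ sums to zero and satisfies $\sum_x|\dot m_i(x)|\leq|v_i|$. It
also satisfies $|\dot m_i|^2\leq|v_i|^2/2$, because the absolute row sums of
${\rm diag}(m_i)-m_im_i^T$ are at most $1/2$.

For general $Q$, the function $r_{ij}-1-\ln r_{ij}$ takes values in
$[0,e^{4J}-1-4J]$, and $\ln r_{ij}$ differs from $A_{ij}$ by one-body terms.
Constants and one-body terms drop out of (\ref{eq:first}). Replacing $r_{ij}$ by
$A_{ij}$ therefore changes the sum over $x,y$ by at most
$\frac12(e^{4J}-1-4J)|v_i||v_j|$. So (\ref{eq:split}) holds with blocks $A_{ij}$
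and $j_0=2J$, provided that
\begin{equation}
\label{eq:condQ}
\alpha=1-2J\sqrt{d-1}-\frac d2\,(e^{4J}-1-4J)>0 .
\end{equation}
For $d\geq3$ this includes all $J\leq1/(4\sqrt{d-1})$.

For Ising spins we can do better. Assume that
\begin{equation}
\label{eq:condI}
\tanh J\leq t_0\equiv\frac{1}{1+2\sqrt d}.
\end{equation}
Let $M_i$ be the magnetization of $m_i$. Then
$|v_i|^2=\dot M_i^2/(1-M_i^2)$ and $|\dot m_i|^2=\dot M_i^2/2$. We can write
$r_{ij}=1+\kappa(x_i-M_i)(x_j-M_j)$, so that the sum over $x,y$ in
(\ref{eq:first}) equals $\kappa\dot M_i\dot M_j$. The cross ratio of $r_{ij}$ is
$e^{4J_{ij}}$, which is equivalent to
\[
\kappa=\theta_{ij}\,(1+\|\Gamma_{ij}\|^2+2\kappa M_iM_j),\qquad
\theta_{ij}=\frac12\tanh2J_{ij}.
\]
Here $|\theta_{ij}|(1+\|\Gamma_{ij}\|^2)\leq\tanh|J_{ij}|\leq t_0$, so
$|\kappa|\leq t_0/(1-2t_0)$. Using $dt_0^2\leq1/4$ and
$2dt_0^2=(1-t_0)^2/2\leq1-2t_0$, we find
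$d\,|\kappa-\theta_{ij}|\leq t_0/4+|M_iM_j|$. Take for $\JJ$ the matrix with
blocks $\theta_{ij}x_ix_j$, and $j_0=2t_0$. Then
$\lambda_0|\dot m_i|^2\leq(1-t_0)\dot M_i^2$, and
\begin{eqnarray*}
\fl\qquad
v^THv-\lambda_0|\dot m|^2+\dot m^T\JJ\dot m
&\geq&\sum_i\Bigl[|v_i|^2-\Bigl(1-\frac{3t_0}{4}+M_i^2\Bigr)\dot M_i^2\Bigr]\\
&=&\sum_i\Bigl[M_i^4+\frac{3t_0}{4}(1-M_i^2)\Bigr]|v_i|^2 .
\end{eqnarray*}
Thus (\ref{eq:split}) holds with $\alpha=t_0/2$.

We now derive the upper bound from (\ref{eq:split}). The adjacency matrix of a
tree of maximal degree $d$ has norm at most $2\sqrt{d-1}$. So the restriction of
$\JJ$ to any ball has norm at most $\lambda_0$. This has two consequences.
First, the principal submatrix $H_i$ of $H$ on the ball of $i$ satisfies
$H_i\succeq\alpha I$. Second, $\trc\JJ^{2R}\leq NQ\lambda_0^{2R}$, because a
closed walk of length $2R$ stays in a ball. Let $\Omega$ project onto the
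eigenvectors of $\JJ$ with eigenvalue above $\lambda_0+\alpha$. Its rank $k$
therefore obeys
\begin{equation}
\label{eq:rank}
k\leq NQ(1+\alpha/\lambda_0)^{-2R}\leq CNe^{-c\ell}.
\end{equation}

For a vector $\omega$ in the range of $\Omega$, define
\begin{equation}
\Psi_\omega(m)=\Phi(m)-\frac{dj_0}{2}\,|\Omega m-\omega|^2 .
\end{equation}
Its Hessian is represented by $K=H+dj_0\Pi\sigma\Omega\sigma\Pi$. Since
$\|\JJ\|\leq dj_0$, we have $\JJ-dj_0\Omega\preceq(\lambda_0+\alpha)I$. Then
(\ref{eq:split}) gives $K\succeq(\alpha/2)I$ for all $m$.

Let $\wp$ be the Neumann series for $1/\lambda$ on $[\alpha/2,C]$, truncated at
degree $n\leq R$. Its error is at most $Ce^{-cn}$, both at $K$ and at $H_i$. The
matrices $\wp(H)$ and $\wp(H_i)$ have the same $(ix,ix)$ entry, and
$(H_i^{-1})_{ix,ix}\leq1$ as in (\ref{eq:dirichlet}). Since $K-H$ has rank at
most $k$, the trace norm of $\wp(K)-\wp(H)$ is at most $C^nk$. Altogether
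\[
\sum_{i,x}m_i(x)(K^{-1})_{ix,ix}\leq N+CNe^{-cn}+C^nk .
\]
Take for $n$ a sufficiently small multiple of $\ell$ and use (\ref{eq:rank}).
The right side is then at most $N(1+Ce^{-c\ell})$. Because
$\Psi_\omega\leq\Phi$, (\ref{eq:lap}) and (\ref{eq:critA}) give
$\ln Z_{\Psi_\omega}\leq f+CNe^{-c\ell}$ for every $\omega$.

The points $\Omega e_x$ lie in a $k$-dimensional Euclidean ball of radius
$\sqrt N$. Cover it by at most $(3e^\ell)^k$ balls of radius $e^{-\ell}\sqrt N$,
with centres $\omega$. Then
$Z\leq\exp(CNe^{-2\ell})\sum_\omega Z_{\Psi_\omega}$, and (\ref{eq:rank}) gives
$\LL\leq CNe^{-c\ell}$. Each of (\ref{eq:condQ}) and (\ref{eq:condI}) implies the
condition in (\ref{eq:KS}), so the second result is proved.

\medskip\noindent{\bf Theorem 2.}
{\em Consider a pair model that satisfies (\ref{eq:condQ}), or an Ising model
that satisfies (\ref{eq:condI}). For every $h$, the loop series at a fixed point
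of lowest BP free energy obeys}
\begin{equation}
\label{eq:main2}
\frac1N\Bigl|\ln\Bigl(1+\sum_gL_g\Bigr)\Bigr|\leq Ce^{-c\ell},
\end{equation}
{\em where $C$ and $c$ depend only on $Q$, $d$ and $J$.}

\medskip
In the language of \cite{XZ}, $-f/\beta$ is the free energy of the lowest
macroscopic state, which dominates the grand partition function as the
reweighting parameter $y$ tends to infinity. In the range of Theorem 2 this one
state gives the true free energy density as $\ell\to\infty$, however many other
states there are.

\section{Conclusion and discussion}
\label{sec:conclude}

We have obtained the bounds (\ref{eq:main1}) and (\ref{eq:main2}) on the sum of
the loop series, together with the resummation (\ref{eq:exact}). The bounds hold
on each individual graph and are uniform in the fields. They use no estimate of
an individual term $L_g$.

A few short loops do no harm. Suppose that deleting $n_0$ variable nodes leaves
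girth at least $\ell$, and fix each of them in the state $\hat x_i$ favoured by
its field. This changes $\ln Z$ and $f$ by at most $Cn_0$. It restricts $\Phi$
to a face, which preserves concavity. In a pair model it only changes the fields
of the neighbours. So both theorems remain valid with an additional error
$Cn_0/N$. Under either hypothesis, the correction is therefore $o(N)$ along any
sequence of graphs of bounded degree that has $o(N)$ cycles of each fixed
length.

Several questions remain open. Theorem 1 assumes uniqueness for all fields, and
we do not know whether uniqueness at the given field alone is enough. Our proofs
do not cover hard constraints or continuous variables. In particular they do not
cover the loop series of the grand partition function. We do not know the
optimal rate on the left of (\ref{eq:main1}). Finally, the lower bound
(\ref{eq:KS}) holds up to the Kesten-Stigum value $J\simeq1/\sqrt d$, whereas the
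upper bound is proved only up to $J\simeq1/(2\sqrt d)$.

\appendix
\section{Ising models on regular graphs}

Three examples show the scope of the results. In each, the graph is
$d$-regular and the couplings are $\pm J$.

Let $d\geq8$ and $\tanh J=t_0$, so that $(d-1)\tanh J>1$. If all couplings are
positive and $h=0$, there are three homogeneous fixed points. Theorem 2 thus
covers models with multiple fixed points.

Keep the same $J$. Every $d$-regular graph has a choice of signs for which the
largest eigenvalue of the signed adjacency matrix is at most $2\sqrt{d-1}$
\cite{MSS}. For these signs $\JJ\preceq\lambda_0I$, and (\ref{eq:split}) shows
that $\Phi$ is strictly concave. The fixed point is then unique for every $h$.
On the covering tree the signs can be removed by spin flips, and at $h=0$ there
are several Gibbs measures. So the hypothesis of Theorem 1 can hold where
uniqueness on the tree fails.

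Finally let $J=2/\sqrt d$ and $h=0$, and put $J_0=2\sqrt{\ln2/d}<J$. At coupling
$J_0$ the average of $Z$ over random signs is $2^N(\cosh J_0)^{Nd/2}\leq4^N$.
Choose signs with $Z_{J_0}\leq4^N$. Since $Z_J\leq Z_{J_0}^{J/J_0}$, we get
\begin{equation}
\frac1N\ln Z_J\leq2\sqrt{\ln2}<1.67 .
\end{equation}
The paramagnetic fixed point gives $f/N\geq\ln2+(d/2)\ln\cosh J$, which tends to
$1+\ln2>1.69$ as $d\to\infty$. For large $d$ the correction is therefore linear
in $N$, whatever the girth. The range (\ref{eq:condI}) thus cannot be enlarged
by more than a factor of four as $d\to\infty$.

\section*{References}
\begin{thebibliography}{99}
\bibitem{CC} Chertkov M and Chernyak V Y 2006 {\it J. Stat. Mech.} P06009
\bibitem{XZ} Xiao J-Q and Zhou H 2011 Partition function loop series for a general graphical model: free energy corrections and message-passing equations, arXiv:1104.3631
\bibitem{Mori} Mori R 2015 {\it IEEE Trans. Inf. Theory} {\bf 61} 1887
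\bibitem{DM} Dembo A and Montanari A 2010 {\it Ann. Appl. Probab.} {\bf 20} 565
\bibitem{TJ} Tatikonda S and Jordan M I 2002 Loopy belief propagation and Gibbs measures {\it Proc. UAI} p 493
\bibitem{DMS} Dembo A, Montanari A and Sun N 2013 {\it Ann. Probab.} {\bf 41} 4162
\bibitem{MZ} Midha S and Zhang Y F 2025 Beyond belief propagation: cluster-corrected tensor network contraction with exponential convergence, arXiv:2510.02290
\bibitem{MSTA} Midha S, Sommers G M, Tindall J and Abanin D A 2026 Belief propagation and tensor network expansions for many-body quantum systems: rigorous results and fundamental limits, arXiv:2604.03228
\bibitem{SS} Sly A and Sun N 2012 The computational hardness of counting in two-spin models on $d$-regular graphs, arXiv:1203.2602
\bibitem{DJ} Dong D and Jain V 2026 Optimal girth-dependent bounds for the Bethe approximation of the permanent, arXiv:2609.02017
\bibitem{BC} Bapst V and Coja-Oghlan A 2015 Harnessing the Bethe free energy, arXiv:1504.03975
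\bibitem{MR} Montanari A and Ren M 2026 Free energy of Ising models under a spectral condition, arXiv:2608.06500
\bibitem{Heskes} Heskes T 2004 {\it Neural Comput.} {\bf 16} 2379
\bibitem{WF} Watanabe Y and Fukumizu K 2009 Graph zeta function in the Bethe free energy and loopy belief propagation {\it Proc. NIPS}; see also Watanabe Y 2010 arXiv:1004.4942
\bibitem{LKP} Leisenberger H, Knoll C and Pernkopf F 2024 On the convexity and reliability of the Bethe free energy approximation, arXiv:2405.15514
\bibitem{Wat} Watanabe Y 2026 The geometry of exact recovery in belief propagation, arXiv:2612.35983
\bibitem{Eldan} Eldan R 2013 {\it Geom. Funct. Anal.} {\bf 23} 532
\bibitem{DLSS} Davies E, Lee H, Sandhu J S and Shi J 2026 Potential Hessian ascent III: sampling the Sherrington-Kirkpatrick model at $\beta<1/2$, arXiv:2605.03718
\bibitem{WJ} Weller A and Jebara T 2014 Clamping variables and approximate inference {\it Proc. NIPS}
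\bibitem{MRi} Montanari A and Rizzo T 2005 {\it J. Stat. Mech.} P10011
\bibitem{KLR} Koehler F, Lee H and Risteski A 2022 Sampling approximately low-rank Ising models: MCMC meets variational methods {\it Proc. COLT}
\bibitem{NW} Nash-Williams C St J A 1959 {\it Proc. Camb. Phil. Soc.} {\bf 55} 181
\bibitem{WT} Welling M and Teh Y W 2001 Belief optimization for binary networks: a stable alternative to loopy belief propagation {\it Proc. UAI}
\bibitem{YFW} Yedidia J S, Freeman W T and Weiss Y 2005 {\it IEEE Trans. Inf. Theory} {\bf 51} 2282
\bibitem{MSS} Marcus A W, Spielman D A and Srivastava N 2015 {\it Ann. Math.} {\bf 182} 307
\end{thebibliography}

\end{document}
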